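\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
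\title[A one-dimensional extension which splits algebraically, not strongly]
{A one-dimensional extension which splits algebraically, but not strongly, of the algebra of bounded operators on a subspace of $\ell_p(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H40, 46M18, 47L10; Secondary 46B07, 46B09, 46C15}

\begin{abstract}
Let $X$ be a Banach space and let $1\le p<\infty$. We prove that, unless $\ell_p(X)$ is isomorphic to a Hilbert space, it has a closed subspace~$E$ for which $\mathscr{B}(E)$ has a one-dimensional, singular extension that splits algebraically, but not strongly. The space~$E$ has a Schauder basis, and it is superreflexive if $p>1$. In particular, $\ell_p$ has such a subspace for every $p\ne2$. This improves a theorem of Kania, Laustsen, and Skillicorn, where the kernel is infinite-dimensional and the space is Read's. The dimension of the kernel and the condition on~$\ell_p(X)$ are both best possible.
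\end{abstract}
\maketitle

\section{Introduction and the main result}
\noindent
Let $\phi$ be a continuous homomorphism from a Banach algebra~$\mathscr{A}$ onto a Banach algebra~$\mathscr{B}$. The exact sequence
\begin{equation}\label{ext}
\{0\}\longrightarrow\ker\phi\longrightarrow\mathscr{A}
\overset{\phi}{\longrightarrow}\mathscr{B}\longrightarrow\{0\}
\end{equation}
is then called an \emph{extension} of~$\mathscr{B}$, and its \emph{dimension} is that of~$\ker\phi$. It is \emph{singular} if all products in~$\ker\phi$ vanish, \emph{central} if $\ker\phi$ lies in the centre of~$\mathscr{A}$, and \emph{admissible} if $\ker\phi$ is a complemented subspace of~$\mathscr{A}$. Thus finite-dimensional extensions are always admissible. The extension \emph{splits algebraically} if some homomorphism $\mathscr{B}\to\mathscr{A}$ is a right inverse of~$\phi$, and it \emph{splits strongly} if some continuous homomorphism is.

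Bade, Dales, and Lykova~\cite{bdl} asked for which Banach algebras the first kind of splitting forces the second. Consider the algebra~$\mathscr{B}(E)$ of bounded operators on a Banach space~$E$. When $E\cong E\oplus E$, the two kinds coincide, since every homomorphism from~$\mathscr{B}(E)$ into a Banach algebra is continuous by a theorem of Johnson~\cite{johnson}. Read~\cite{read} built a non-reflexive space~$E_{\mathrm{R}}$ for which $\mathscr{B}(E_{\mathrm{R}})$ has a discontinuous derivation, and this algebra is known to have singular extensions which split algebraically, but not strongly:
\begin{enumerate}
\item Laustsen and Skillicorn~\cite{LS1} found one which is not admissible;
\item Kania, Laustsen, and Skillicorn~\cite[Theorem~1.1]{KLS} found an admissible one, whose kernel is an $\ell_1$-space over an uncountable set.
\end{enumerate}
Both the kernels and the Banach space are large or exotic here, so one may ask:
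\begin{center}
\emph{How small can the kernel of such an extension of~$\mathscr{B}(E)$ be,\\ and how close can $E$ be to a Hilbert space?}
\end{center}
Our main result shows that one dimension suffices, and that every space of the form~$\ell_p(X)$ contains an example unless Johnson's theorem forbids it.

\begin{theorem}\label{mainthm}
Let $X$ be a real or complex Banach space, and let $1\le p<\infty$. The following conditions are equivalent:
\begin{enumerate}
\item $\ell_p(X)$ is not isomorphic to a Hilbert space;
\item $\ell_p(X)$ has a closed subspace~$E$ such that $\mathscr{B}(E)$ has a one-dimensional, central, singular (and admissible) extension which splits algebraically, but not strongly;
\item $\ell_p(X)$ has a closed subspace~$E$ such that $\mathscr{B}(E)$ has a discontinuous point derivation.
\end{enumerate}
When they hold, the same space~$E$ may be used in \textup{(ii)} and~\textup{(iii)}. It may be chosen to have a Schauder basis and, if $p>1$, to be isomorphic to a uniformly convex space. The middle algebra of the extension is unital.
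\end{theorem}

For a one-dimensional~$X$, this gives an example inside~$\ell_p$ for each $p\ne2$; there is also one inside~$c_0$, see Remark~\ref{remc0}. For $p=2$, it characterizes Hilbert spaces: \emph{$X$ is isomorphic to a Hilbert space if and only if, for each closed subspace~$E$ of~$\ell_2(X)$, each one-dimensional extension of~$\mathscr{B}(E)$ which splits algebraically splits strongly.}

We derive Theorem~\ref{mainthm} from a structural result. Let $\mathscr{C}$ be the unitization of~$\ell_2$ with the \emph{pointwise} product. We realize it as the algebra of scalar sequences $a=(a_k)_{k\ge0}$ such that
\[
\|a\|=|a_0|+\Bigl(\sum_{k=1}^\infty|a_k-a_0|^2\Bigr)^{1/2}<\infty .
\]

\begin{theorem}\label{retract}
Let $1\le p<\infty$, and suppose that $\ell_p(X)$ is not isomorphic to a Hilbert space. Then there are a Banach space~$E$ which embeds isomorphically in~$\ell_p(X)$ and continuous, unital homomorphisms $\psi\colon\mathscr{B}(E)\to\mathscr{C}$ and $\rho\colon\mathscr{C}\to\mathscr{B}(E)$ such that $\psi\rho$ is the identity on~$\mathscr{C}$. The space~$E$ has a Schauder basis, and it is uniformly convex if $p>1$.
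\end{theorem}

The step from Theorem~\ref{retract} to Theorem~\ref{mainthm} is short and uses known ideas. The algebra~$\mathscr{C}$ has a suitable one-dimensional extension, due to Feldman~\cite{feldman} (see also~\cite{BC}), and we pull it back along~$\psi$ as in~\cite{LS1,KLS}, where the role of~$\mathscr{C}$ is played by the unitization of~$\ell_2$ with the zero product~\cite{LS2}. Motakis and Pelczar-Barwacz~\cite{MPB} have realized~$\mathscr{C}$ as a Calkin algebra for which the quotient map has a continuous, multiplicative right inverse, and Liu and Shen~\cite{LiuShen} have done so for a much wider class of algebras. The mere existence of a one-dimensional example can therefore also be deduced from their work, for spaces obtained by the Bourgain--Delbaen and Argyros--Haydon methods. Among reflexive spaces, a hereditarily indecomposable space of Argyros and Motakis~\cite{AM} yields a discontinuous point derivation, because its Calkin algebra is the unitization of an infinite-dimensional algebra with the zero product. The substance of Theorem~\ref{retract} is that $E$ can be found inside \emph{every} non-Hilbertian space~$\ell_p(X)$, and we use none of these constructions.

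Our method is closer to that of Mankiewicz~\cite{mank}, who used random finite-dimensional spaces to obtain a superreflexive space whose algebra of operators maps onto~$\ell_\infty$. Gluing finite-dimensional spaces along exponents which tend to~$2$ is a device of Bourgain~\cite{bourgain} and Szarek~\cite{szarek}. Our finite-dimensional spaces have norms given by partitions and weights, in the sense of Alspach and Tong~\cite{AT}, and the partitions are random. The idea of letting different partitions see different structures on a fibre goes back to Johnson, Lindenstrauss, and Schechtman~\cite{JLS}. It was developed by Komorowski and Tomczak-Jaegermann, who proved in~\cite{KTJ} that $\ell_2(X)$ has a subspace without local unconditional structure whenever $X$ is not isomorphic to a Hilbert space.

\section{Proofs of Theorems~\ref{mainthm} and~\ref{retract}}
\noindent
The scalar field~$\K$ is~$\R$ or~$\C$. We write $p'$ for the exponent conjugate to~$p$, $(e_i)$ for unit vectors, $\one_A$ for the indicator function of a set~$A$, and $(\epsilon_i)$ for independent random signs. We use the Khintchine--Kahane inequalities in the following form: for vectors~$y_i$ in a Hilbert space and $2\le p<\infty$,
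\begin{equation}\label{KK}
\frac12\Bigl(\sum_i\|y_i\|^2\Bigr)^{1/2}\le\Ex\Bigl\|\sum_i\epsilon_iy_i\Bigr\|
\le\Bigl(\Ex\Bigl\|\sum_i\epsilon_iy_i\Bigr\|^p\Bigr)^{1/p}
\le\sqrt p\,\Bigl(\sum_i\|y_i\|^2\Bigr)^{1/2}.
\end{equation}

\subsection*{Feldman's extension}
Let $\mathscr{B}$ be a unital Banach algebra, and let $\psi\colon\mathscr{B}\to\mathscr{C}$ and $\rho\colon\mathscr{C}\to\mathscr{B}$ be continuous, unital homomorphisms such that $\psi\rho$ is the identity. Put $\chi(T)=\psi(T)_0$ and $\psi^\circ(T)=(\psi(T)_k-\psi(T)_0)_{k\ge1}\in\ell_2$. Then $\chi$ is a character, and
\begin{equation}\label{leibniz}
\psi^\circ(ST)=\chi(S)\psi^\circ(T)+\chi(T)\psi^\circ(S)+\psi^\circ(S)\psi^\circ(T)\qquad(S,T\in\mathscr{B}).
\end{equation}
For $c\in\ell_\infty$, let $\mathscr{A}_c$ be the Banach space $\mathscr{B}\oplus\K$ with the continuous product
\[
(S,\lambda)(T,\mu)=\Bigl(ST,\ \chi(S)\mu+\lambda\chi(T)+\sum_{k=1}^\infty c_k\psi^\circ(S)_k\psi^\circ(T)_k\Bigr).
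\]

\begin{lemma}\label{feldman}
Under an equivalent norm, $\mathscr{A}_c$ is a unital Banach algebra. The projection $\mathscr{A}_c\to\mathscr{B}$ defines a one-dimensional, central, singular extension which splits algebraically. It splits strongly if and only if $c\in\ell_2$. Moreover, $\mathscr{B}$ has a discontinuous point derivation at~$\chi$.
\end{lemma}

\begin{proof}
Extend the functional $x\mapsto\sum_kc_kx_k$ on~$\ell_1$ to a linear functional~$f$ on~$\ell_2$. By~\eqref{leibniz}, the linear bijection $(T,\mu)\mapsto(T,\mu+f\psi^\circ(T))$ from the associative algebra~$\mathscr{A}_0$ onto~$\mathscr{A}_c$ is multiplicative. Hence $\mathscr{A}_c$ is associative, and $T\mapsto(T,f\psi^\circ(T))$ is an algebraic splitting. The identity of~$\mathscr{A}_c$ is~$(1,0)$, and $\{0\}\oplus\K$ is a central ideal with zero product.

If $c\in\ell_2$, then $f$ can be chosen continuous. Conversely, let $T\mapsto(T,g(T))$ be a continuous homomorphism. For $k\ge1$, the element $\rho(e_k)$ is an idempotent in~$\ker\chi$, so $g\rho(e_k)=g(\rho(e_k)^2)=c_k$. As $g\rho$ is continuous on~$\ell_2$, we get $c\in\ell_2$.

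Finally, if $f_0$ is a non-zero linear functional on~$\ell_2$ which vanishes on~$\ell_1$, then $f_0\psi^\circ$ is a point derivation by~\eqref{leibniz}. It is discontinuous because $f_0\psi^\circ\rho=f_0$ on~$\ell_2$.
\end{proof}

\subsection*{Random partitions and the associated norms}
Our building blocks depend on an exponent $r\in[4/3,\infty)\setminus\{2\}$ and a large integer~$m$, which will always be a fourth power. Put
\begin{gather*}
N=m^{20},\qquad s=m^{15},\qquad(m_0,m_1,m_2,m_3)=(1,m,m^2,N),\qquad n_j=N/m_j,\\
I=\{1,\ldots,N\},\qquad\beta=\frac12\Bigl|\frac1r-\frac12\Bigr|<\frac14,\qquad\kappa=m^\beta .
\end{gather*}
All errors will be small when $\kappa$ is large, uniformly in~$r$. Note that $\kappa\le m$. For a set~$R$ of pairs of subsets of~$I$, let $\widehat R=\bigcup_{(v,u)\in R}v\times u$.

\begin{lemma}\label{partitions}
For all sufficiently large~$m$, there are partitions $\cP_1$ and~$\cP_2$ of~$I$, into blocks of size $m_1$ and~$m_2$ respectively, with the following properties.
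\begin{enumerate}
\item If $R_j\subseteq\cP_j\times\cP_j$ and $|R_j|\le Nm^{-1/4}$ for $j=1,2$, then there is a set $B\subseteq I$ with $|B|\le2Nm^{-1/5}$ such that no pair of distinct points of $I\setminus B$ belongs to $\widehat R_1\cap\widehat R_2$.
\item Each $A\subseteq I$ with $|A|\le s$ is a disjoint union $A^1\cup A^2$, where $|A^j\cap u|\le11$ for $j=1,2$ and $u\in\cP_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix partitions $\cP_1$ and~$\cQ$ into blocks of size $m$ and~$m^2$, and let $\cP_2=\pi^{-1}\cQ$ for a uniformly random permutation~$\pi$ of~$I$. We show that each property holds with probability tending to~$1$.

(i) Let $q=\lceil Nm^{-1/5}\rceil$, so that $2q\le N/2$ for large~$m$. Fix $R_1\subseteq\cP_1\times\cP_1$ and $R\subseteq\cQ\times\cQ$, each of size at most $Nm^{-1/4}$. Then $|\widehat R_1|\le Nm^2$ and $|\widehat R|\le Nm^4$. The probability that $\pi\times\pi$ maps into~$\widehat R$ some $q$ pairs from~$\widehat R_1$ which involve $2q$ distinct points is at most
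\[
\binom{Nm^2}{q}(Nm^4)^q\Bigl(\frac2N\Bigr)^{2q}\le\Bigl(\frac{4\mathrm{e}m^6}{q}\Bigr)^q\le\mathrm{e}^{-q}.
\]
There are at most $N^{4Nm^{-1/4}}=\mathrm{e}^{o(q)}$ choices of~$(R_1,R)$, so with probability tending to~$1$ this happens for none of them. Given $R_1$ and~$R_2$, a maximal family of disjoint pairs of distinct points in $\widehat R_1\cap\widehat R_2$ then has fewer than~$q$ members. Let $B$ consist of their points.

(ii) For $1\le k\le s$, there are at most~$N^k$ ways to select $k$ blocks from $\cP_1\cup\cQ$. The probability that $\pi$ maps at least $11k$ points of the selected $\cP_1$-blocks into the selected $\cQ$-blocks is at most
\[
\binom{km}{11k}\Bigl(\frac{km^2}{N}\Bigr)^{11k}\le\Bigl(\frac{km^3}{N}\Bigr)^{11k}\le m^{-22k}.
\]
Since $\sum_{k\ge1}N^km^{-22k}\to0$, we may suppose that this never happens. Then each $A'\subseteq I$ with $|A'|\le s$ meets at least $|A'|/11$ blocks of $\cP_1\cup\cP_2$. By Hall's marriage theorem, each point of~$A$ can be assigned to one of the two blocks containing it so that no block receives more than $11$ points. Let $A^j$ be the set of points assigned to blocks of~$\cP_j$.
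\end{proof}

\begin{definition}
Take $\cP_1$ and~$\cP_2$ from Lemma~\ref{partitions}, let $\cP_0$ be the partition of~$I$ into singletons, and let $\cP_3=\{I\}$. For $x\in\K^I$, put
\[
\nu_j(x)=n_j^{\frac14-\frac1{2r}}\Bigl(\sum_{u\in\cP_j}\|x\one_u\|_2^r\Bigr)^{1/r}\quad(0\le j\le3),\qquad\|x\|=\max_{0\le j\le3}\nu_j(x).
\]
We denote the Banach lattice $(\K^I,\|\cdot\|)$ by $F=F(r,m)$, and its dual norm by~$\|\cdot\|_*$.
\end{definition}

The weight in~$\nu_j$ is $n_j^\beta$ if $r>2$ and $n_j^{-\beta}$ if $r<2$. The dual norm~$\nu_j^*$ is given by the same formula with $r'$ in place of~$r$, and $\|\cdot\|_*\le\nu_j^*$. H\"older's inequality gives $\nu_j(x)\le n_j^\beta\|x\|_2$, and direct evaluation gives
\begin{align}
&\|e_i\|=N^\beta,\quad\|\one_I\|=N^{1/2},\quad\|\one_u\|_*\le n_j^{-\beta}m_j^{1/2}\ \ (u\in\cP_j)&&\text{if }r>2,\label{valuesbig}\\
&\|e_i\|=\|e_i\|_*=1,\quad\|\one_I\|=N^{1/2+\beta},\quad\|\one_I\|_*\le N^{1/2-\beta}&&\text{if }r<2.\label{valuessmall}
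\end{align}
In both cases $\|\one_I\|\,\|\one_I\|_*\le N$. If $r>2$ and $A$ indexes $s$ largest coordinates of a vector $h\ge0$, then $h\le s^{-1/2}\|h\|_2$ off~$A$, and so
\begin{equation}\label{tail}
\|h\one_{I\setminus A}\|_r\le s^{-2\beta}\|h\|_2 .
\end{equation}

\begin{lemma}\label{scales}
Let $j\in\{0,1,2\}$.
\begin{enumerate}
\item If $r>2$, $\|x\|_\infty\le1$, and $\|x\|_2^2\le m_j$, then $\nu_l(x)\le\kappa^{-1}n_j^\beta m_j^{1/2}$ for each $l\ne j$.
\item If $r<2$, $\lambda\ge1$, and $|A|\le\lambda n_j$, then $\nu_l(\one_A)\le\lambda^{2\beta}\kappa^{-1}n_j^\beta|A|^{1/2}$ for each $l\ne j$.
\item If $d\ge1$ and $|A|\ge N/d$, then $A$ has a non-empty subset~$A'$ such that $\nu_l(\one_{A'})\le\sqrt d\,\kappa^{-1}\nu_j(\one_{A'})$ for each $l\ne j$.
\item If $r>2$ and $0\le h\in F$, then $I$ is a disjoint union $J_1\cup J_2$, where $\nu_l(h\one_{J_l})\le5\kappa^{-1}\|h\|$ for $l=1,2$.
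\end{enumerate}
\end{lemma}

\begin{proof}
For $l>j$, both (i) and~(ii) follow from $\nu_l(x)\le n_l^\beta\|x\|_2$ and $n_l\le n_j/m$. Let $l<j$, so that $n_l\ge mn_j$. In~(i) we have $\|x\one_u\|_2^2\le m_l$ for $u\in\cP_l$, whence
\[
\nu_l(x)\le n_l^\beta\bigl(m_l^{r/2-1}m_j\bigr)^{1/r}=(n_j/n_l)^\beta n_j^\beta m_j^{1/2}.
\]
In~(ii) we use $\nu_l(\one_A)\le n_l^{-\beta}|A|^{1/r}\le n_l^{-\beta}(\lambda n_j)^{2\beta}|A|^{1/2}$.

(iii) If $r>2$, let $A'=A\cap u$, where $u\in\cP_j$ is chosen with $|A\cap u|\ge m_j/d$. Then $\nu_j(\one_{A'})\ge n_j^\beta(m_j/d)^{1/2}$, and (i) applies. If $r<2$, form~$A'$ by taking one point of~$A$ from each block of~$\cP_j$ which meets~$A$. Then $n_j/d\le|A'|\le n_j$, so $\nu_j(\one_{A'})=n_j^{-\beta}|A'|^{1/r}\ge d^{-1/2}n_j^\beta|A'|^{1/2}$, and (ii) applies with $\lambda=1$.

(iv) Let $A$ index $s$ largest coordinates of~$h$, and split it as in Lemma~\ref{partitions}(ii). For $l=1,2$, H\"older's inequality and~\eqref{tail} give
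\begin{align*}
\nu_l(h\one_{A^l})&\le n_l^\beta11^{2\beta}\|h\|_r\le4\kappa^{-1}\nu_0(h),\\
\nu_l(h\one_{I\setminus A})&\le n_l^\beta m_l^{2\beta}s^{-2\beta}\|h\|_2=(Nm_l/s^2)^\beta\nu_3(h)\le\kappa^{-1}\nu_3(h).
\end{align*}
Take $J_1=A^1$ and $J_2=I\setminus A^1$.
\end{proof}

\subsection*{The diagonal is almost multiplicative}
The matrix of $T\in\mathscr{B}(F)$ is given by $T_{ki}=(Te_i)_k$. The next result is the core of the construction. Its proof shows that an operator must almost preserve both $\cP_1$ and~$\cP_2$, in a weak sense which is enough for Lemma~\ref{partitions}(i).

\begin{proposition}\label{rigid}
For each $\delta>0$ there is a number~$\kappa_0$, independent of~$r$, such that, if $\kappa\ge\kappa_0$, then
\[
\sum_{i\in I}\bigl|(ST)_{ii}-S_{ii}T_{ii}\bigr|\le\delta N\|S\|\,\|T\|\qquad(S,T\in\mathscr{B}(F)).
\]
\end{proposition}

\begin{proof}
Multiplying $S$ on the left by a unimodular diagonal matrix does not change its norm, and deleting the diagonal of~$T$ at most doubles its norm. It therefore suffices to prove that, if $\|S\|,\|T\|\le1$ and $T$ has zero diagonal, then
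\begin{equation}\label{rigidgoal}
|\tr(ST)|\le\bigl(12/L+4m^{-1/5}+2L^2\kappa^{-1/4}\bigr)N\qquad(L\ge2).
\end{equation}

For $A\subseteq I$, we apply~\eqref{KK} in each coordinate and then Jensen's inequality to obtain
\begin{equation}\label{square}
\Bigl\|\Bigl(\Bigl(\sum_{i\in A}|T_{ki}|^2\Bigr)^{1/2}\Bigr)_{k\in I}\Bigr\|\le2\,\Ex\Bigl\|T\sum_{i\in A}\epsilon_ie_i\Bigr\|\le2\|\one_A\|.
\end{equation}
The same holds for~$S$, and for the transpose of~$T$ with the norm~$\|\cdot\|_*$. Taking $A=I$ and pairing with~$\one_I$, we see that the Euclidean norms of the rows of~$T$ have sum at most~$2N$. So do those of the columns of~$T$, and those of the rows of~$S$. Hence there is a set~$B_0$ with $|B_0|\le6N/L$ such that all these rows and columns with index outside~$B_0$ have Euclidean norm at most~$L$.

Put $t_{ki}=L^{-2}|T_{ki}|^2$ if $k,i\notin B_0$, and $t_{ki}=0$ otherwise. The row and column sums of this matrix are at most~$1$. For $j=1,2$, let
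\[
R_j=\Bigl\{(v,u)\in\cP_j\times\cP_j:\sum_{k\in v,\,i\in u}t_{ki}>m^{1/4}\Bigr\},
\]
so that $|R_j|\le Nm^{-1/4}$. Let $t^j_{ki}$ equal~$0$ on~$\widehat R_j$ and $t_{ki}$ elsewhere. We claim that
\begin{equation}\label{smallmass}
\sum_{k,i\in I}t^j_{ki}\le2\kappa^{-1/2}N\qquad(j=1,2).
\end{equation}
Fix~$j$, and put $\theta=m^{1/4}/m_j$ and $\tau(v,u)=\sum_{k\in v,\,i\in u}t^j_{ki}$ for $v,u\in\cP_j$. Then
\[
\theta^{2\beta}\le\kappa^{-1},\qquad\tau(v,u)\le\theta m_j,\qquad\sum_{u\in\cP_j}\tau(v,u)\le m_j .
\]

Suppose first that $r>2$. For $v\in\cP_j$, define $z_i=(\sum_{k\in v}t^j_{ki})^{1/2}$. By the dual form of~\eqref{square} and by~\eqref{valuesbig}, we have $\|z\|_*\le\|\one_v\|_*\le n_j^{-\beta}m_j^{1/2}$. Also $\|z\|_\infty\le1$, $\|z\|_2^2\le m_j$, and $\|z\one_u\|_2^2\le\theta m_j$ for $u\in\cP_j$. The last two bounds give $\nu_j(z)\le\theta^{2\beta}n_j^\beta m_j^{1/2}$. Together with Lemma~\ref{scales}(i), this shows that $\|z\|\le\kappa^{-1}n_j^\beta m_j^{1/2}$. Thus $\|z\|_2^2\le\|z\|\,\|z\|_*\le m_j/\kappa$, and summation over~$v$ gives~\eqref{smallmass}.

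Suppose next that $r<2$. Let $A$ be the union of a uniformly random set of $\theta n_j$ blocks of~$\cP_j$ (this number is an integer), and define $z_k=(\sum_{i\in A}t^j_{ki})^{1/2}$. We have $|A|=\theta N=m^{1/4}n_j$ and $\nu_j(\one_A)=\theta^{2\beta}n_j^\beta(\theta N)^{1/2}$. Hence \eqref{square} and Lemma~\ref{scales}(ii) give
\[
\|z\|\le\|\one_A\|\le\kappa^{-1/2}n_j^\beta(\theta N)^{1/2}.
\]
Each block is selected with probability~$\theta$, and two distinct blocks are both selected with probability at most~$\theta^2$. So for $v\in\cP_j$,
\[
\Ex\|z\one_v\|_2^4\le\theta\sum_u\tau(v,u)^2+\theta^2\Bigl(\sum_u\tau(v,u)\Bigr)^2\le2\theta^2m_j^2 .
\]
Since $r'\le4$ and $1/r'=1/2-2\beta$, it follows that
\[
\Ex\,\nu_j^*(z)\le n_j^{1/2-\beta}\Bigl(\frac1{n_j}\sum_v\Ex\|z\one_v\|_2^4\Bigr)^{1/4}\le2n_j^{-\beta}(\theta N)^{1/2}.
\]
Therefore $\theta\sum_{k,i}t^j_{ki}=\Ex\|z\|_2^2\le\Ex\bigl(\|z\|\,\nu_j^*(z)\bigr)\le2\kappa^{-1/2}\theta N$, which is~\eqref{smallmass}.

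Now take~$B$ from Lemma~\ref{partitions}(i), let $G=I\setminus(B_0\cup B)$, and let $P$ be the coordinate projection onto~$G$. As $t_{ii}=0$, we have $t_{ki}\le t^1_{ki}+t^2_{ki}$ for $k,i\in G$. By the Cauchy--Schwarz inequality and~\eqref{smallmass},
\[
|\tr(PSPT)|=\Bigl|\sum_{i,k\in G}S_{ik}T_{ki}\Bigr|\le(L^2N)^{1/2}(4L^2\kappa^{-1/2}N)^{1/2}=2L^2\kappa^{-1/4}N.
\]
Finally, $\tr(ST)-\tr(PSPT)=\sum_{i\notin G}\bigl((ST)_{ii}+(TPS)_{ii}\bigr)$ has modulus at most $2|I\setminus G|$. This proves~\eqref{rigidgoal}.
\end{proof}

\subsection*{Traces of factorizations}
We shall form an $\ell_p$-sum of vector-valued versions of the spaces~$F$, and must ensure that no summand can be reproduced inside the later ones. For $p\le2$, the later summands will be locally almost Euclidean, and the following estimate will apply.

\begin{lemma}\label{factorsmall}
Suppose that $p=2$ or that $1\le p\le r<2$. Let $Z$ be an $\ell_p$-sum of Hilbert spaces, and let $T\colon F\to Z$ and $S\colon Z\to F$ be operators of norm at most~$1$. Then $|\tr(ST)|\le8N/\kappa$.
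\end{lemma}

\begin{proof}
We have $\tr(ST)=\sum_i\langle Te_i,S^*e_i\rangle$. If $p=2$, then the parallelogram law and \eqref{valuesbig}--\eqref{valuessmall} give
\[
\sum_i\|Te_i\|^2\le\min\{\|\one_I\|^2,N\|e_1\|^2\}\le N,\qquad
\sum_i\|S^*e_i\|^2\le\min\{\|\one_I\|_*^2,N\|e_1\|_*^2\}\le N^{1-2\beta},
\]
so $|\tr(ST)|\le N^{1-\beta}\le N/\kappa$.

Let $p\le r<2$, and put $\alpha=1/p-1/2\ge2\beta$. Let $f_\omega(i)$ and~$g_\omega(i)$ be the norms of the components of $Te_i$ and~$S^*e_i$ in the summand with index~$\omega$. Then $|\tr(ST)|\le\sum_\omega\langle f_\omega,g_\omega\rangle$. As in~\eqref{square}, for $A\subseteq I$ we have
\begin{equation}\label{fg}
\bigl\|(\|f_\omega\one_A\|_2)_\omega\bigr\|_p\le2\|\one_A\|,\qquad
\bigl\|(\|g_\omega\|_2)_\omega\bigr\|_{p'}\le2\|\one_I\|_*\le2N^{1/2-\beta}.
\end{equation}
Write $f_\omega=f'_\omega+f''_\omega$, where $f'_\omega$ is the restriction of~$f_\omega$ to $m$ largest coordinates. Then $\|f'_\omega\|_p\le m^\alpha\|f_\omega\|_2$, and $\|(g_\omega(i))_\omega\|_{p'}\le\|e_i\|_*=1$ for each~$i$. H\"older's inequality yields
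\[
\sum_\omega\langle f'_\omega,g_\omega\rangle\le2m^\alpha N^{1/2+\beta}N^{1/p'}=2Nm^{20\beta-19\alpha}\le2N/\kappa .
\]

Let $A$ be a uniformly random subset of~$I$ of size $n_1=N/m$. By Lemma~\ref{scales}(ii) and the inequality $\nu_1\le n_1^\beta\|\cdot\|_2$, we have $\|\one_A\|\le n_1^{1/2+\beta}$. Fix~$\omega$, let $a$ be the $m$th largest coordinate of~$f_\omega$, and put $h=\min\{f_\omega,a\}$ and $Y=\|h\one_A\|_2^2$. Then $f''_\omega\le h\le f_\omega$ and $\Ex Y=\|h\|_2^2/m\ge a^2$, so
\[
\Ex Y^2\le a^2\,\Ex Y+(\Ex Y)^2\le2(\Ex Y)^2 .
\]
H\"older's inequality $(\Ex Y)^3\le(\Ex Y^{1/2})^2\,\Ex Y^2$ now shows that $\|f''_\omega\|_2\le\sqrt{2m}\,\Ex\|f_\omega\one_A\|_2$. By~\eqref{fg},
\[
\sum_\omega\langle f''_\omega,g_\omega\rangle\le\sqrt{2m}\cdot2n_1^{1/2+\beta}\cdot2N^{1/2-\beta}\le6N/\kappa .\qedhere
\]
\end{proof}

\begin{definition}
Let $H$ be a finite-dimensional space with four Euclidean norms $|\cdot|_0,\ldots,|\cdot|_3$, and let $\Lambda$ satisfy $|\cdot|_j\le\Lambda|\cdot|_l$ for all $j$ and~$l$. We write $F[H]$ for the space of functions $y\colon I\to H$ with the norm
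\[
\|y\|=\Bigl(\sum_{j=0}^3\nu_j(|y|_j)^r\Bigr)^{1/r},\qquad\text{where }|y|_j=(|y(i)|_j)_{i\in I}.
\]
\end{definition}

Thus $F[H]$ is isometric to a subspace of $\ell_r^M(\ell_2^D)$ for some $D\in\N$, with $M=n_0+\cdots+n_3\le m^{21}$. When $p>2$ we shall keep $r=p$ fixed, so the later summands will not be locally almost Euclidean. We use Lemma~\ref{partitions}(ii) instead.

\begin{lemma}\label{factorbig}
Let $r=p>2$. Let $Z$ be an $\ell_p$-sum of spaces of the form $F'[H']$, each having exponent~$p$ and parameters $\kappa'$ and~$\Lambda'$ with $\kappa'\ge10(\Lambda'N)^2$. If $T\colon F\to Z$ and $S\colon Z\to F$ have norm at most~$1$, then $|\tr(ST)|\le28\sqrt p\,N/\kappa$.
\end{lemma}

\begin{proof}
Consider one summand~$F'[H']$, whose data we mark with primes, and vectors $(y_i)_{i\in I}$ in it. Put $a=(\sum_i\|y_i\|^p)^{1/p}$ and $b=(\Ex\|\sum_i\epsilon_iy_i\|^p)^{1/p}$. We shall find decompositions $y_i=y_i^1+y_i^2$ into disjointly supported parts such that
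\begin{equation}\label{split}
\Bigl(\sum_{u\in\cP_j}\Ex\Bigl\|\sum_{i\in u}\epsilon_iy_i^j\Bigr\|^p\Bigr)^{1/p}\le7\sqrt p\,(a+N^{-\beta}b)\qquad(j=1,2).
\end{equation}

The vector $h=\sum_i|y_i|_0\in F'$ has norm at most~$\Lambda'Na$. Apply Lemma~\ref{scales}(iv) to it, obtaining $I'=J_1\cup J_2$, and put $J_0=J_3=\emptyset$. A \emph{cell} is a pair $\omega=(l,w)$, where $0\le l\le3$ and $w$ is a non-empty set of the form $v\setminus J_l$ with $v\in\cP'_l$. It defines a Euclidean seminorm
\[
[y]_\omega=(n'_l)^\beta\Bigl(\sum_{k\in w}|y(k)|_l^2\Bigr)^{1/2}.
\]
We always have $\sum_\omega[y]_\omega^p\le\|y\|^p$. Conversely, if $|y|_0\le h$, then
\begin{equation}\label{trim}
\|y\|\le\Bigl(\sum_\omega[y]_\omega^p\Bigr)^{1/p}+\frac{10\Lambda'\|h\|}{\kappa'}\le\Bigl(\sum_\omega[y]_\omega^p\Bigr)^{1/p}+\frac aN .
\end{equation}
The cells form three nested partitions of~$I'$: a top level ($l=3$), a middle level ($l=1$ and $l=2$ together), and a bottom level ($l=0$).

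For each cell~$\omega$, let $g_\omega=([y_i]_\omega)_{i\in I}$, let $A_\omega\subseteq I$ index $s$ largest coordinates of~$g_\omega$, and write $A_\omega=A_\omega^1\cup A_\omega^2$ as in Lemma~\ref{partitions}(ii). Colour a pair $(i,k)\in I\times I'$ as follows. Among the three cells containing~$k$, take the highest one~$\omega$ with $i\in A_\omega$, and use the colour~$j$ for which $i\in A_\omega^j$. If there is no such cell, use the colour~$1$. Let $y_i^j(k)=y_i(k)$ if $(i,k)$ has colour~$j$, and $y_i^j(k)=0$ otherwise.

If $i\in A_\omega$ and $[y_i^j]_\omega\ne0$, then $i\in A_{\omega'}^j$, where $\omega'$ is either~$\omega$ or one of the at most two higher cells containing it. So each $u\in\cP_j$ contains at most $33$ such indices~$i$. Since $[y_i^j]_\omega\le g_\omega(i)$, we deduce from~\eqref{KK} and H\"older's inequality that
\[
\Bigl(\Ex\Bigl[\sum_{i\in u}\epsilon_iy_i^j\Bigr]_\omega^p\Bigr)^{1/p}
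\le\sqrt p\,\bigl(6\|g_\omega\one_u\|_p+m_j^{2\beta}\|g_\omega\one_{u\setminus A_\omega}\|_p\bigr).
\]
Take the $\ell_p$-norm over all $u$ and~$\omega$. We have $\sum_\omega\|g_\omega\|_p^p\le a^p$, and $\sum_\omega\|g_\omega\|_2^p\le b^p$ because $p\ge2$. Also $(m_j/s)^{2\beta}\le N^{-\beta}$. By~\eqref{tail}, the result is thus at most $\sqrt p\,(6a+N^{-\beta}b)$. Together with~\eqref{trim}, this proves~\eqref{split}.

Apply this in each summand of~$Z$ to the components of the vectors~$Te_i$. By Minkowski's inequality and~\eqref{valuesbig}, we obtain $Te_i=z_i^1+z_i^2$ with
\[
\Bigl(\sum_{u\in\cP_j}\Ex\Bigl\|\sum_{i\in u}\epsilon_iz_i^j\Bigr\|^p\Bigr)^{1/p}\le7\sqrt p\,(N^{1/p+\beta}+N^{1/2-\beta})=14\sqrt p\,N^{1/2-\beta}.
\]
Using \eqref{valuesbig} again, and $1/p'=1/2+2\beta$, we conclude that
\begin{align*}
\Bigl|\sum_{i\in I}\langle Sz_i^j,e_i\rangle\Bigr|
&=\Bigl|\sum_{u\in\cP_j}\Ex\Bigl\langle S\sum_{i\in u}\epsilon_iz_i^j,\sum_{i\in u}\epsilon_ie_i\Bigr\rangle\Bigr|\\
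&\le14\sqrt p\,N^{1/2-\beta}\,n_j^{1/p'-\beta}m_j^{1/2}=14\sqrt p\,Nm_j^{-\beta}\le14\sqrt p\,N/\kappa .
\end{align*}
Adding the estimates for $j=1$ and $j=2$ completes the proof.
\end{proof}

\subsection*{Finite-dimensional subspaces of $\ell_2(X)$}
The next lemma will place our building blocks inside~$\ell_2(X)$. Its proof mixes sparse random sums over many intensities, much as one does to construct stable laws.

\begin{lemma}\label{embed}
Let $X$ be a Banach space which is not isomorphic to a Hilbert space. There is a sign $\sigma\in\{-1,1\}$ with the following property. For each $W\ge2$, there is $\delta>0$ such that $\ell_r^M$ is $10$-isomorphic to a subspace of~$\ell_2(X)$ whenever $0<\sigma(r-2)<\delta$ and $M^{|r-2|}\le W$.
\end{lemma}

\begin{proof}
For $v_1,\ldots,v_n\in X$, put $a^2=\sum_k\|v_k\|^2$ and $b^2=\Ex\|\sum_k\gamma_kv_k\|^2$, where the~$\gamma_k$ are independent, standard, $\K$-valued Gaussian variables. By Kwapie\'n's theorem~\cite{kwapien}, a space with both type~$2$ and cotype~$2$ is isomorphic to a Hilbert space, so $b/a$ or $a/b$ is unbounded. Let $\sigma=-1$ if $b/a$ is unbounded, and $\sigma=1$ otherwise. Given~$W$, fix the vectors~$v_k$ so that
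\[
b=1\text{ and }a^2\le1/W\quad\text{if }\sigma=-1,\qquad\quad a=1\text{ and }b^2\le1/W\quad\text{if }\sigma=1.
\]
Let $\xi=\sqrt n\,\zeta v_K$, where $K$ and~$\zeta$ are independent and uniformly distributed on $\{1,\ldots,n\}$ and on the unimodular scalars. Then $\Ex\|\xi\|^2=a^2$, and $\xi$ has the same covariance as $\sum_k\gamma_kv_k$ when both are viewed as real random vectors. Fix a Euclidean norm $|\cdot|\ge\|\cdot\|$ on the span of the~$v_k$, and $C\ge1$ with $\Ex|\xi|^2\le C^2$. For $0<\lambda\le1$, define a norm on~$\K^M$ by
\[
Q_\lambda(x)^2=\lambda^{-1}\,\Ex\Bigl\|\sum_ix_i\delta_i\xi_i\Bigr\|^2,
\]
where the~$\xi_i$ are copies of~$\xi$, the~$\delta_i$ are $\{0,1\}$-valued with mean~$\lambda$, and all are independent. This norm depends only on the moduli of the coordinates, and $Q_\lambda(x)\le C\|x\|_2$.

Put $\epsilon=1/(100W)$. There is $\eta\in(0,1)$, independent of $\lambda$ and~$M$, such that, for $\|x\|_2\le1$,
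\begin{align}
\bigl|Q_\lambda(x)-a\|x\|_2\bigr|&\le\epsilon\qquad\text{if $x$ has at most $\eta/\lambda$ non-zero coordinates},\label{sparse}\\
\bigl|Q_\lambda(x)-b\|x\|_2\bigr|&\le\epsilon\qquad\text{if }\|x\|_\infty^2\le\eta\lambda .\label{flat}
\end{align}
Indeed, let $x$ have $k\le\eta/\lambda$ non-zero coordinates. The event that exactly one of the corresponding~$\delta_i$ equals~$1$ contributes $(1-\lambda)^{k-1}a^2\|x\|_2^2$ to~$Q_\lambda(x)^2$, and the event that several do contributes at most $C^2k\lambda\le C^2\eta$. This gives~\eqref{sparse} for small~$\eta$. In~\eqref{flat}, the vectors $\lambda^{-1/2}x_i\delta_i\xi_i$ are independent and symmetric, they lie in a fixed finite-dimensional space, and they are bounded by a fixed multiple of~$\sqrt\eta$. Their sum has bounded fourth moment, and its covariance is $\|x\|_2^2$ times that of~$\xi$. A sequence of counterexamples to~\eqref{flat} with $\eta\to0$ would therefore contradict the Lindeberg central limit theorem.

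Let $\sigma(r-2)>0$ and $M^{|r-2|}\le W$. Put $\lambda_0=W^{-2/|r-2|}$, so that $M\le\lambda_0^{-1/2}$. On $[\lambda_0,1]$, consider the monotone function $w(\lambda)=\lambda^{r/2-1}$ and the measure $d\mu=|w'(\lambda)|\,d\lambda$. The minimum~$w_-$ and the maximum~$w_+$ of~$w$ satisfy $w_+=Ww_-$ and $1/W\le w_-\le w_+\le W$. Define
\[
Q(x)^2=w_-\|x\|_2^2+\int_{\lambda_0}^1Q_\lambda(x)^2\,d\mu(\lambda).
\]
The space $(\K^M,Q)$ embeds isometrically in a Bochner space~$L_2(X)$, and hence, by approximation with simple functions, almost isometrically in~$\ell_2(X)$. It remains to show that $1/3\le Q(x)/\|x\|_r\le3$ for $\|x\|_2=1$, provided that $r$ is close to~$2$.

For such an~$x$, put
\begin{gather*}
q_\lambda^2=a^2\sum_{|x_i|^2>\lambda}|x_i|^2+b^2\sum_{|x_i|^2\le\lambda}|x_i|^2,\\
\Phi^2=w_-+\int_{\lambda_0}^1q_\lambda^2\,d\mu(\lambda),\qquad
\Psi^2=\sum_i|x_i|^2\,w\bigl(\max\{|x_i|^2,\lambda_0\}\bigr).
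\end{gather*}
The term of~$q_\lambda^2$ with coefficient~$1$ has integral $\Psi^2-w_-$, and the other term has integral at most $w_+/W=w_-$. Hence $\Psi\le\Phi\le\sqrt2\,\Psi$. Moreover, $1/W\le\Psi^2\le W$ and $\bigl|\Psi^2-\|x\|_r^r\bigr|\le M\lambda_0^{r/2}\le\lambda_0^{(r-1)/2}$. Consequently $\Psi/\|x\|_r\to1$ as $r\to2$, uniformly in $x$ and~$M$.

For each~$\lambda$, split~$x$ into the part where $|x_i|^2>\lambda/\eta$, the part where $|x_i|^2\le\eta\lambda$, and the remainder~$x^\lambda$. The first two parts satisfy the hypotheses of \eqref{sparse} and~\eqref{flat}, respectively. Since $Q_\lambda(x)$ lies between the maximum and the sum of the $Q_\lambda$-norms of the three parts, we get
\[
Q_\lambda(x)\le2q_\lambda+2\epsilon+C\|x^\lambda\|_2,\qquad q_\lambda\le2Q_\lambda(x)+2\epsilon+C\|x^\lambda\|_2 .
\]
The $i$th coordinate occurs in~$x^\lambda$ only when $\eta|x_i|^2\le\lambda\le|x_i|^2/\eta$, and $|w'(\lambda)|\le W|r-2|/(2\lambda)$. Thus $\int\|x^\lambda\|_2^2\,d\mu\le W|r-2|\log(1/\eta)$. By Minkowski's inequality, $Q(x)\le2\Phi+\Delta$ and $\Phi\le2Q(x)+\Delta$, where
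\[
\Delta=2\epsilon\sqrt W+C\bigl(W|r-2|\log(1/\eta)\bigr)^{1/2}.
\]
For $r$ close to~$2$ we have $\Delta\le1/(25\sqrt W)\le\Psi/25$, and the required bounds follow.
\end{proof}

We shall also need three classical facts about $L_r$-spaces. First, $\ell_r^M(\ell_2^D)$ embeds isometrically in~$L_r$, and in~$L_p$ if $1\le p\le r\le2$ (by means of Gaussian and stable variables; see \cite[Section~6.4]{AK}). Second, every finite-dimensional subspace of~$L_p$ is $2$-isomorphic to a subspace of~$\ell_p$. Third, by a theorem of Lewis~\cite{lewis}, every $k$-dimensional subspace of~$L_r$ is $k^{|1/r-1/2|}$-isomorphic to~$\ell_2^k$.

\begin{proof}[Proof of Theorem~{\normalfont\ref{retract}}]
For $d\in\N$, give $H_d=\K^{\{0,\ldots,d\}}$ the Euclidean norms
\begin{gather*}
|\xi|_0^2=|\xi|_3^2=|\xi_0|^2+\sum_{k=1}^d|\xi_k-\xi_0|^2,\\
|\xi|_1^2=\sum_{k=0}^d(d+1)^{2k}|\xi_k|^2,\qquad|\xi|_2^2=\sum_{k=0}^d(d+1)^{-2k}|\xi_k|^2 .
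\end{gather*}
Choose~$\Lambda_d$ so that these norms and the standard Euclidean norm all agree up to a factor of~$\Lambda_d$. Our space will be
\[
E=\Bigl(\bigoplus_{d=1}^\infty E_d\Bigr)_{\ell_p},\qquad E_d=F_d[H_d],
\]
where $F_d$ is a space of the form $F(r,m)$. We denote its data by $r_d$, $I_d$, $N_d$, $\beta_d$, and~$\kappa_d$.

\smallskip
\emph{Choice of the parameters.} Suppose that $F_c$ has been chosen for $c<d$. We require $\kappa_d$ to be so large that Lemma~\ref{partitions} applies, that Proposition~\ref{rigid} holds with $\delta=(32d(d+1)\Lambda_d^4)^{-1}$, and that
\begin{equation}\label{choice}
\kappa_d\ge3\Lambda_d\sqrt d,\qquad\kappa_d\ge10(\Lambda_dN_c)^2\ \ (c<d),\qquad
\kappa_d\ge8d\Lambda_d^2\Bigl(28\sqrt p+\sum_{c<d}\dim E_c\Bigr).
\end{equation}
If $p>2$, we achieve this by taking $r_d=p$ and $m$ large.

If $p\le2$, we first fix such a number~$\kappa_d$. Let $\sigma=-1$ if $p<2$. If $p=2$, then $X$ is not isomorphic to a Hilbert space, and we take $\sigma$ from Lemma~\ref{embed}. For large~$m$, define $r_d$ by
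\[
\frac1{r_d}=\frac12-\frac{2\sigma\log\kappa_d}{\log m}.
\]
Then $m^{\beta_d}=\kappa_d$ and $\sigma(r_d-2)>0$, and $r_d\to2$ as $m\to\infty$. Take $m$ so large that $r_d\in[4/3,3]$, that $r_d\ge p$ in the case $p<2$, and that
\begin{equation}\label{local}
N_c^{2\beta_d}\le2\qquad(c<d).
\end{equation}
If $p=2$, we also take $m$ so large that Lemma~\ref{embed} applies to~$r_d$ with $W=\kappa_d^{252}$.

\smallskip
\emph{The geometry of~$E$.} If $p\ne2$, then each $E_d$ embeds isometrically in~$L_p$, so $E$ embeds in~$\ell_p$, and hence in~$\ell_p(X)$ because $X\ne\{0\}$. Let $p=2$. We have $E_d\subseteq\ell_{r_d}^M(\ell_2^D)$ with $M\le m^{21}$, and $|r_d-2|=4r_d\beta_d\le12\beta_d$, so $M^{|r_d-2|}\le W$. By the Khintchine--Kahane inequalities, the map
\[
(x_{ul})_{u\le M,\,l\le D}\mapsto\Bigl(\sum_l\epsilon_lx_{ul}\Bigr)_{u\le M}
\]
embeds $\ell_{r_d}^M(\ell_2^D)$ in $L_2(\{-1,1\}^D;\ell_{r_d}^M)$ with distortion bounded by an absolute constant. Lemma~\ref{embed} thus shows that the spaces~$E_d$ embed uniformly in~$\ell_2(X)$. Hence $E$ embeds in $\ell_2(\ell_2(X))\cong\ell_2(X)$.

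Let $\Gamma$ be the disjoint union of the sets~$I_d$. The copies of the spaces~$H_d$ at the points of~$\Gamma$ form a $1$-unconditional finite-dimensional decomposition of~$E$. The norm of each copy is an $\ell_{r_d}$-sum of four Euclidean norms, so it is $2$-equivalent to a Euclidean norm. Each copy therefore has a basis with constant at most~$2$, and concatenating these gives a Schauder basis of~$E$. The exponents~$r_d$ lie in a compact subset of $(1,\infty)$, so the spaces~$E_d$ have a common modulus of convexity. By Day's theorem~\cite{day}, $E$ is uniformly convex if $p>1$.

\smallskip
\emph{The homomorphism~$\rho$.} For $a\in\mathscr{C}$, let $\rho(a)$ act on each copy of~$H_d$ by pointwise multiplication by $(a_0,\ldots,a_d)$. This multiplication has norm at most $\sup_k|a_k|\le\|a\|$ with respect to $|\cdot|_1$ and~$|\cdot|_2$. With respect to~$|\cdot|_0$, it has norm at most $\sqrt2\,\|a\|$, since the norm of~$\mathscr{C}$ is submultiplicative. So $\rho\colon\mathscr{C}\to\mathscr{B}(E)$ is a continuous, unital homomorphism.

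\smallskip
\emph{Two estimates.} For $T\in\mathscr{B}(E)$ and $i\in I_d$, let $T^{(i)}\colon H_d\to H_d$ be the compression of~$T$ to the copy of~$H_d$ at~$i$. Write $T^{(i)}_{kl}$ for its matrix entries and $\|T^{(i)}\|_j$ for its norm as an operator on $(H_d,|\cdot|_j)$. We first show that
\begin{equation}\label{good}
\bigl|\{i\in I_d:\|T^{(i)}\|_j>2\|T\|\}\bigr|<N_d/d\qquad(j=0,1,2).
\end{equation}
If this fails, take a subset~$A'$ of the set in question as in Lemma~\ref{scales}(iii). Choose $y\in E_d$, supported on~$A'$, with $|y(i)|_j=1$ and $|T^{(i)}y(i)|_j>2\|T\|$ for $i\in A'$. The operator $y\mapsto(T^{(i)}y(i))_{i\in I_d}$ on~$E_d$ has norm at most~$\|T\|$, as it is the average of the conjugates by sign changes of the compression of~$T$ to~$E_d$. By~\eqref{choice}, we arrive at the contradiction
\[
2\|T\|\,\nu_j(\one_{A'})<\|T\|\,\|y\|\le\|T\|\bigl(1+3\Lambda_d\sqrt d/\kappa_d\bigr)\nu_j(\one_{A'})\le2\|T\|\,\nu_j(\one_{A'}).
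\]

Next we show that, for $S,T\in\mathscr{B}(E)$ of norm at most~$1$,
\begin{equation}\label{almostmult}
\sum_{i\in I_d}\bigl|(ST)^{(i)}_{kk}-(S^{(i)}T^{(i)})_{kk}\bigr|\le N_d/d\qquad(0\le k\le d).
\end{equation}
Let $U_l\colon F_d\to E$ and $V_l\colon E\to F_d$ be the injection and the projection associated with the $l$th coordinate of~$H_d$. Then $\|U_l\|\le4\Lambda_d$ and $\|V_l\|\le\Lambda_d$. Let $P_<$ and~$P_>$ be the projections of~$E$ onto the summands before and after~$E_d$. We have
\[
V_kSTU_k=\sum_{l=0}^d(V_kSU_l)(V_lTU_k)+V_kSP_<TU_k+V_kSP_>TU_k .
\]
The $i$th diagonal entry of the left-hand side is $(ST)^{(i)}_{kk}$, and those of $V_kSU_l$ and $V_lTU_k$ are $S^{(i)}_{kl}$ and~$T^{(i)}_{lk}$. By Proposition~\ref{rigid}, the diagonal of the sum over~$l$ differs from $((S^{(i)}T^{(i)})_{kk})_i$ in $\ell_1$-norm by at most $16(d+1)\Lambda_d^4\delta N_d=N_d/(2d)$.

For the other two terms, note that the $\ell_1$-norm of the diagonal of $R\in\mathscr{B}(F_d)$ equals $\tr(\Theta R)$ for some diagonal isometry~$\Theta$. The modulus of a trace is at most the rank times the norm, so the term with~$P_<$ contributes at most $4\Lambda_d^2\sum_{c<d}\dim E_c$. The term with~$P_>$ contributes at most $4\Lambda_d^2\cdot28\sqrt p\,N_d/\kappa_d$. For $p>2$, this follows from Lemma~\ref{factorbig} and the second condition in~\eqref{choice} at the later stages. For $p\le2$, the range of $P_>TU_k$ lies in an $\ell_p$-sum of subspaces of the later summands, each of dimension at most~$N_d$. These subspaces are $2$-isomorphic to Hilbert spaces by Lewis's theorem and~\eqref{local}, so Lemma~\ref{factorsmall} gives the bound. Since $N_d\ge\kappa_d$, the last condition in~\eqref{choice} shows that the two contributions add up to at most $N_d/(2d)$. This proves~\eqref{almostmult}.

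\smallskip
\emph{The homomorphism~$\psi$.} The sets $A\subseteq\Gamma$ with $|A\cap I_d|/N_d\to1$ form a proper filter, which contains the cofinite sets. Extend it to an ultrafilter~$\mathscr{U}$. Let $T\in\mathscr{B}(E)$. By~\eqref{good}, the set of those $i\in\Gamma$ for which $\|T^{(i)}\|_j\le2\|T\|$ for $j=0,1,2$ belongs to~$\mathscr{U}$. For such an $i\in I_d$, the bounds for $j=1$ and $j=2$ give
\begin{equation}\label{offdiag}
|T^{(i)}_{kl}|\le2\|T\|(d+1)^{-|k-l|},\qquad\text{and so}\qquad\sum_{l\ne k}|T^{(i)}_{kl}|\le4\|T\|/d .
\end{equation}
We may therefore define, linearly in~$T$,
\[
\psi(T)_k=\lim_{i\to\mathscr{U}}T^{(i)}_{kk}\qquad(k\ge0).
\]
Let $\one=(1,\ldots,1)\in H_d$, so that $|\one|_0=1$. Since $d\to\infty$ along~$\mathscr{U}$, it follows from~\eqref{offdiag} that $\psi(T)_k=\lim_{\mathscr{U}}(T^{(i)}\one)_k$. As $|T^{(i)}\one|_0\le2\|T\|$ on a set in~$\mathscr{U}$, passing to the limit in finite sums gives
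\[
|\psi(T)_0|^2+\sum_{k=1}^\infty|\psi(T)_k-\psi(T)_0|^2\le4\|T\|^2 .
\]
Thus $\psi$ is a bounded linear map into~$\mathscr{C}$. By~\eqref{almostmult} and Markov's inequality, followed by~\eqref{offdiag},
\[
\psi(ST)_k=\lim_{i\to\mathscr{U}}\sum_lS^{(i)}_{kl}T^{(i)}_{lk}=\psi(S)_k\psi(T)_k,
\]
so $\psi$ is multiplicative. Finally, $\rho(a)^{(i)}_{kk}=a_k$ whenever $i\in I_d$ and $d\ge k$. Hence $\psi\rho(a)=a$ for each $a\in\mathscr{C}$, and in particular $\psi$ is unital.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{mainthm}}]
Assume~(i). Isomorphic Banach spaces have isomorphic algebras of operators, so Theorem~\ref{retract} and Lemma~\ref{feldman}, with $c=(1,1,\ldots)$, give (ii), (iii), and the final assertions.

Each of (ii) and~(iii) provides a discontinuous homomorphism from~$\mathscr{B}(E)$ into a Banach algebra. In~(ii) it is the algebraic splitting. In~(iii) it is $T\mapsto\bigl(\begin{smallmatrix}\chi(T)&D(T)\\0&\chi(T)\end{smallmatrix}\bigr)$, where $D$ is a discontinuous point derivation at the character~$\chi$. If $\ell_p(X)$ is isomorphic to a Hilbert space, then each closed subspace~$E$ is finite-dimensional or isomorphic to $E\oplus E$. In that case no such homomorphism exists, by Johnson's theorem~\cite{johnson}, applied to the complexifications if $\K=\R$.
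\end{proof}

\begin{remark}\label{remc0}
Let $E=(\bigoplus_dE_d)_{\ell_1}$ be the space constructed for $p=1$. It is the dual of $E_*=(\bigoplus_dE_d^*)_{c_0}$, which embeds in~$c_0$ because its summands are finite-dimensional. Each $\rho(a)$ is the adjoint of an operator~$\rho_*(a)$ on~$E_*$. Since $\mathscr{C}$ is commutative, $\rho_*$ and $T\mapsto\psi(T^*)$ are homomorphisms, and Lemma~\ref{feldman} applies to~$\mathscr{B}(E_*)$. Consequently, every Banach space containing a copy of~$c_0$, or of~$\ell_p$ for some $p\ne2$, has a closed subspace with the properties in Theorem~\ref{mainthm}(ii)--(iii). We make no such claim for an arbitrary non-Hilbertian space, since our gluing argument needs the $\ell_p$-sum.
\end{remark}

\begin{remark}
For each of these spaces~$E$, Lemma~\ref{feldman} gives many inequivalent extensions. Regard $\K$ as a $\mathscr{B}(E)$-bimodule via~$\chi$. The $2$-cocycle defining~$\mathscr{A}_c$ depends linearly on $c\in\ell_\infty$. It is always the coboundary of a linear functional, and it is the coboundary of a continuous one exactly when $c\in\ell_2$. Hence the vector space $\ell_\infty/\ell_2$ embeds in the kernel of the natural map from the continuous Hochschild cohomology group $\mathscr{H}^2(\mathscr{B}(E),\K)$ to its algebraic counterpart.
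\end{remark}

\end{document}
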